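# A short proof of the equivalence of gradient flows and entropy solutions for the Newtonian interaction on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonaschi, Carrillo, Di Francesco and Peletier proved that, for the potentials $\pm|x|$, three evolutions coincide: the Wasserstein gradient flow of the interaction energy, the entropy solution of a Burgers equation, and an $L^2$ gradient flow of quantile functions. We prove this directly from the definitions, using one identity about pairs of mass labels that occupy the same position. The proof uses no approximation of solutions and no well-posedness theory. We also give short proofs of existence and uniqueness for all three problems.

## 1. The theorem

Fix $\sigma=1$ (attraction) or $\sigma=-1$ (repulsion), and put
$$
\mathcal W(\mu)=\frac\sigma2\iint|x-y|\,d\mu(x)\,d\mu(y),\qquad g(s)=\sigma s(1-s),\qquad a(s)=g'(s)=\sigma(1-2s).
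$$
Let $H=L^2(0,1)$, with inner product $\langle\cdot,\cdot\rangle$. Let $K\subset H$ be the closed convex cone of nondecreasing functions, taken right-continuous. A measure $\mu\in\mathcal P_2(\mathbb R)$ has distribution function and quantile function
$$
F_\mu(x)=\mu((-\infty,x]),\qquad X_\mu(s)=\inf\{x:F_\mu(x)>s\}.
$$
Thus $\mu=(X_\mu)_\#ds$, and $\{X_\mu\le x\}$ is an interval with endpoints $0$ and $F_\mu(x)$.

Apart from basic real and Hilbert space analysis, we use only the following textbook fact [15, Chapter 2, Theorem 2.9].

**(OT)** The map $\mu\mapsto X_\mu$ is a bijection from $\mathcal P_2(\mathbb R)$ onto $K$. The only optimal plan between $\mu$ and $\nu$ for the quadratic cost is $(X_\mu,X_\nu)_\#ds$. In particular, $d_W(\mu,\nu)=\|X_\mu-X_\nu\|$.

A *curve* is a map on $[0,\infty)$ that is absolutely continuous on bounded intervals. A curve in $H$ is differentiable almost everywhere and is the integral of its derivative.

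Fix a datum $\bar\mu\in\mathcal P_2(\mathbb R)$, with distribution function $\bar F$ and quantile function $\bar X$. The three notions of solution in [4] are as follows.

**Wasserstein gradient flow.** A function $\xi\in L^2(\mu)$ belongs to $\partial\mathcal W(\mu)$ if
$$
\mathcal W(\nu)-\mathcal W(\mu)\ge\inf_{\gamma\text{ optimal}}\int\xi(x)(y-x)\,d\gamma(x,y)+o(d_W(\mu,\nu)).
$$
A gradient flow is a curve $\mu_t\in AC^2_{\rm loc}([0,\infty);\mathcal P_2(\mathbb R))$, starting at $\bar\mu$, that satisfies
$$
\partial_t\mu_t+\partial_x(v_t\mu_t)=0\tag{1}
$$
in distributions, where $-v_t$ is the element of least norm in $\partial\mathcal W(\mu_t)$ for a.e. $t$.

**Entropy solution.** This is a weak solution $F\in L^\infty((0,\infty)\times\mathbb R)$ of
$$
\partial_tF+\partial_xg(F)=0\tag{2}
$$
with initial value $\bar F$ that satisfies, for some $C\geq 0$, Oleinik's condition
$$
-\sigma\big(F_t(x+h)-F_t(x)\big)\le Ch/t\qquad\text{for a.e. }x\in\mathbb R,\ h>0,\ t>0.\tag{3}
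$$
For $\sigma=1$, condition (3) is automatic for functions nondecreasing in $x$, which is why [4] omits it in that case. (The definition in the arXiv text of [4] labels the convex case "$\sigma=1$". The sentence after it, and the proof there, show that $\sigma=-1$ is meant.)

**$L^2$ gradient flow.** Set $E(X_\mu)=\mathcal W(\mu)$ on $K$, and $E=+\infty$ outside $K$. For $X\in K$, write $p\in\partial E(X)$ if
$$
E(Y)-E(X)\ge\langle p,Y-X\rangle+o(\|Y-X\|).
$$
A gradient flow is a curve $X_t$ in $K$, starting at $\bar X$, with $-\dot X_t\in\partial E(X_t)$ for a.e. $t$.

**Theorem.** *Let $\sigma=\pm1$ and $\bar\mu\in\mathcal P_2(\mathbb R)$.*

**(a)** *Let $\mu_t$ be any curve in $\mathcal P_2(\mathbb R)$, and let $F_t=F_{\mu_t}$ and $X_t=X_{\mu_t}$. The following are equivalent.*

- **(C1)** *$\mu_t$ is a Wasserstein gradient flow with datum $\bar\mu$.*
- **(C2)** *$F_t$ is an entropy solution with datum $\bar F$.*
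- **(C3)** *$X_t$ is an $L^2$ gradient flow with datum $\bar X$.*

**(b)** *Each of the three problems has exactly one solution. The three solutions correspond to $X_t=\Pi(\bar X+ta)$, where $\Pi$ is the metric projection of $H$ onto $K$.*

This contains Theorem 3.1 of [4], together with the existence and uniqueness statements that it presupposes.

## 2. Earlier proofs, and what is new

**The original proof** [4] starts from three well-posedness and contraction theorems, one for each notion of solution. It computes the minimal $L^2$ subdifferential from the description of the normal cones of $K$ in [14, 6]. It then checks the equivalence for finite sums of Dirac masses, separately for each sign, and passes to the limit.

**Other proofs by approximation.** The link between monotone entropy solutions and quantile functions appears in Bolley–Brenier–Loeper [3]. Brenier [5] identifies entropy solutions with solutions of an $L^2$ differential inclusion, for general fluxes and bounded data, by showing that one time-discrete scheme converges to both. James and Vauchelet [13] treat attractive potentials through duality solutions and particle approximation.

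**The most direct route I know** combines two later papers.

- Carrillo and Galtung [9] compare the $L^2$ and entropy formulations without particles, in the more general setting of pressureless Euler systems. They use a chain rule for BV functions, match the Rankine–Hugoniot condition with a projection, and match Oleinik's E-condition with the Natile–Savaré description of the normal cone.
- Duong, Stein, Beinert, Hertrich and Steidl [11, Section 3] pass from $L^2$ flows to Wasserstein flows. They use Brezis's semigroup theory and the theory of tangent velocity fields [1, Theorem 8.3.1 and Proposition 8.4.6]. Uniqueness of the Wasserstein flow is taken from [1].

**What is new** is the proof, which needs none of this machinery.

1. The two-line identity (4) below treats both signs and all measures at once. It identifies the flux of (2) with that of (1), and it proves the subdifferential inequality. It replaces the BV chain rule, the jump conditions and the description of normal cones.
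2. No minimal selection is computed, because $\partial\mathcal W(\mu)$ never has more than one element.
3. The implications are proved for the given curve, so no existence, stability or uniqueness theorem is imported.
4. Existence follows from the vanishing of a derivative at a maximum.

Several elementary ingredients are known, and I prove them where they are used. The linearity of $E$ on $K$ is in [4]. Symmetrizing an odd kernel is standard for interaction energies [8]. The layer-cake representation is used in [5]. The variations $X\pm\varepsilon\varphi(X)$, and the constancy of $\dot X_t$ on level sets of $X_t$, appear in [10]; for the latter see also [6, 7]. For the relation $\dot X_t=v_t(X_t)$, see [2]. The projection formula is due to Natile and Savaré [14] for sticky particles, and is treated in [10] using Haraux's theorem on derivatives of projections. The uniqueness argument for (2) is a version of the classical one [12, §§3.3.3, 3.4.3].

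## 3. Proof of the equivalence

Throughout, $\varphi$ ranges over $C_c^\infty(\mathbb R)$. With the convention $\operatorname{sign}0=0$, define
$$
k_\mu(x)=-\sigma\int\operatorname{sign}(x-y)\,d\mu(y).
$$

**Lemma 1.** *Let $X=X_\mu$. Then $E(X)=-\langle a,X\rangle$, and for every $Y\in H$,*
$$
\boxed{\ \langle k_\mu(X)-a,\,Y\rangle=\sigma\iint_{\{z<s,\ X(z)=X(s)\}}\big(Y(s)-Y(z)\big)\,dz\,ds.\ }\tag{4}
$$

*Proof.* We have $a(s)=-\sigma\int_0^1\operatorname{sign}(s-z)\,dz$ and $k_\mu(X(s))=-\sigma\int_0^1\operatorname{sign}(X(s)-X(z))\,dz$. Since sign is odd,
$$
\langle a,Y\rangle=-\sigma\iint_{z<s}\big(Y(s)-Y(z)\big),\qquad
\langle k_\mu(X),Y\rangle=-\sigma\iint_{X(z)<X(s)}\big(Y(s)-Y(z)\big).
$$
As $X$ is nondecreasing, the first formula with $Y=X$ gives $E(X)=-\langle a,X\rangle$, and the difference of the two formulas is (4). ∎

**Lemma 2 (subdifferentials).** *Let $X=X_\mu$, $V\in H$ and $\xi\in L^2(\mu)$.*

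*(i) We have $\xi\in\partial\mathcal W(\mu)$ if and only if $\xi(X)\in\partial E(X)$. Moreover, $-V\in\partial E(X)$ if and only if*
$$
\langle V-a,\,Y-X\rangle\ge0\qquad\text{for all }Y\in K.\tag{5}
$$

*(ii) Condition (5) implies $\langle V-a,\varphi(X)\rangle=0$ for all $\varphi$.*

*(iii) If $\sigma=1$, or if $\mu$ has no atoms, then $\partial\mathcal W(\mu)=\{-k_\mu\}$.*

*Proof.* (i) By (OT), the two definitions of subdifferential are the same inequality, with $Y=X_\nu$. Since $E=-\langle a,\cdot\rangle$ on $K$, the condition $-V\in\partial E(X)$ is (5) up to an error $o(\|Y-X\|)$. To remove the error, replace $Y$ by $X+\varepsilon(Y-X)\in K$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$.

(ii) Take $Y=X\pm\varepsilon\varphi(X)$. Both lie in $K$ when $\varepsilon\|\varphi'\|_\infty\le1$.

(iii) Let $Y\in K$ and apply (4) to $Y-X$. On the domain of integration the integrand is $Y(s)-Y(z)\ge0$. If $\mu$ has no atoms, that domain is a null set. So under either hypothesis $V=k_\mu(X)$ satisfies (5), and $-k_\mu\in\partial\mathcal W(\mu)$. There is no other element, since by (ii) every $\xi\in\partial\mathcal W(\mu)$ satisfies $\int\xi\varphi\,d\mu=-\langle a,\varphi(X)\rangle$ for all $\varphi$. ∎

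**Lemma 3 (the two equations).** *Let $\mu_t$ be a curve in $\mathcal P_2(\mathbb R)$. Consider (1) and (2) in distributions on $(0,\infty)\times\mathbb R$.*

*(i) Equation (2) holds if and only if, for a.e. $t$,*
$$
\langle\dot X_t-a,\,\varphi(X_t)\rangle=0\qquad\text{for all }\varphi.\tag{6}
$$

*(ii) Let $v$ be locally $\mu_t\,dt$-integrable, with $v_t\in L^2(\mu_t)$ for a.e. $t$. Equation (1) holds if and only if, for a.e. $t$,*
$$
\langle\dot X_t-v_t(X_t),\,\varphi'(X_t)\rangle=0\qquad\text{for all }\varphi.\tag{7}
$$
*In that case $\dot X_t=v_t(X_t)$ for a.e. $t$.*

*Proof.* Let $f$ be absolutely continuous on $[0,1]$ with $f(0)=0$. Then $f(F_t(x))=\int_{\{X_t\le x\}}f'(s)\,ds$, so by Fubini's theorem
$$
\int f(F_t)\,\varphi\,dx=\int_0^1f'(s)\int_{X_t(s)}^\infty\varphi(x)\,dx\,ds.\tag{8}
$$
Using (8) with $f(s)=s$ and with $f=g$, and using $\int\varphi\,d\mu_t=\int_0^1\varphi(X_t)\,ds$, we obtain
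$$
\begin{aligned}
\frac d{dt}\int F_t\,\varphi\,dx&=-\langle\dot X_t,\varphi(X_t)\rangle,&\qquad
\int g(F_t)\,\varphi'\,dx&=-\langle a,\varphi(X_t)\rangle,\\
\frac d{dt}\int\varphi\,d\mu_t&=\langle\dot X_t,\varphi'(X_t)\rangle,&
\int v_t\,\varphi'\,d\mu_t&=\langle v_t(X_t),\varphi'(X_t)\rangle.
\end{aligned}
$$
The differentiated functions are absolutely continuous and the chain rule applies. Indeed, by Taylor's formula, $X\mapsto\int_0^1\psi(X)\,ds$ is Lipschitz and differentiable on $H$ whenever $\psi'$ and $\psi''$ are bounded.

Equation (2) says that, for each $\varphi$, the two entries of the first row agree for a.e. $t$. Equation (1) says the same of the second row. A countable $C^1$-dense family of test functions makes the exceptional set of times independent of $\varphi$. This proves both equivalences.

For the last claim, fix $t>0$ at which $\dot X_t$ exists and (7) holds. Put
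$$
U=\dot X_t-v_t(X_t),\qquad P(s)=\int_0^sU.
$$
By (7), the finite signed measure $(X_t)_\#(U\,ds)$ on $\mathbb R$ has zero derivative, so it is zero. Evaluating it on $(-\infty,x)$ and $(-\infty,x]$ shows that $P$ vanishes at both endpoints of every nonempty level set $I=\{X_t=x\}$. Such a set is an interval, possibly a single point.

On $I$, the quotient $(X_{t+h}-X_t)/h$ is nondecreasing for $h>0$ and nonincreasing for $h<0$. Its $L^2$ limit $\dot X_t$ is therefore a.e. constant on $I$, and so is $U$. Thus $P$ is affine on $I$, hence zero on $I$. The level sets cover $(0,1)$, so $P=0$ and $U=0$. ∎

### Proof of part (a)

The curve is continuous, and $\|F_t-F_0\|_{L^1}=\|X_t-X_0\|_{L^1}$. So each of the three initial conditions just says that $\mu_0=\bar\mu$.

**(C1) ⇒ (C3).** By Lemma 3(ii) and Lemma 2(i), $-\dot X_t=-v_t(X_t)\in\partial E(X_t)$ for a.e. $t$.

**(C3) ⇒ (C2).** Lemma 2(ii) gives (6), so $F$ solves (2). If $\sigma=1$, there is nothing more to prove.

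For either sign, let $Z_t$ be another $L^2$ gradient flow. Adding (5) for $X_t$, with $Y=Z_t$, to (5) for $Z_t$, with $Y=X_t$, gives
$$
\frac d{dt}\|X_t-Z_t\|^2\le0.\tag{9}
$$
If $\sigma=-1$, then $a(s)=2s-1$ is increasing. So $Z_t=\bar X+ta$ lies in $K$, and its velocity $a$ satisfies (5) trivially. By (9), $X_t=\bar X+ta$. Hence $X_t(s)-X_t(z)\ge2t(s-z)$ for $z<s$, and
$$
F_t(x+h)-F_t(x)=\big|\{s:x<X_t(s)\le x+h\}\big|\le\frac h{2t}.
$$
This is (3).

**(C2) ⇒ (C1).** Put $v_t=k_{\mu_t}$. This field is bounded by $1$. It is jointly Borel, being the pointwise limit of the continuous fields $-\sigma\int\tanh(n(x-y))\,d\mu_t(y)$.

The right side of (4) vanishes when $Y$ is a function of $X$. Together with (6), this gives, for a.e. $t$ and all $\varphi$,
$$
\langle v_t(X_t),\varphi'(X_t)\rangle=\langle a,\varphi'(X_t)\rangle=\langle\dot X_t,\varphi'(X_t)\rangle.
$$
By Lemma 3(ii), equation (1) holds and $\|\dot X_t\|\le1$. In particular, the curve belongs to $AC^2_{\rm loc}$.

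If $\sigma=-1$, then (3) excludes jumps of $F_t$, so $\mu_t$ has no atoms for a.e. $t$. For either sign, Lemma 2(iii) now shows that $-v_t$ is the only element of $\partial\mathcal W(\mu_t)$. It is therefore the element of least norm. ∎

## 4. Existence and uniqueness

This section proves part (b). In [4], existence and uniqueness are quoted from the literature.

**Existence.** Let $X_t=\Pi(\bar X+ta)$. This curve starts at $\bar X$, and it is Lipschitz because $\Pi$ is. By part (a), it suffices to check one of (C1)–(C3). If $\sigma=-1$, then $X_t=\bar X+ta$, and we have already checked (C3). If $\sigma=1$, then (C2) requires only (6).

Put $R_t=\bar X+ta-X_t$. Since $\Pi$ is the projection onto a closed convex cone,
$$
\langle R_t,Y\rangle\le0\quad\text{for all }Y\in K,\qquad\langle R_t,X_t\rangle=0.
$$
Fix $t>0$ at which $\dot X_t$ exists. Given $\varphi$, choose $\varepsilon>0$ so that $Y_\pm=X_t\pm\varepsilon\varphi(X_t)\in K$. The two functions $\tau\mapsto\langle R_\tau,Y_\pm\rangle$ are nonpositive, and their sum vanishes at $\tau=t$. So each has a maximum there, and its derivative vanishes:
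$$
\langle a-\dot X_t,\,Y_\pm\rangle=0.
$$
Subtracting these two equations gives (6).

**Uniqueness.** The $L^2$ gradient flow is unique by (9). By part (a), so is the Wasserstein gradient flow.

It remains to compare two bounded entropy solutions $F$ and $G$ with the same datum, which are not assumed to come from curves of measures. Extended by zero to $t<0$, the bounded field $(F-G,\ g(F)-g(G))$ is divergence free in the $(t,x)$ plane. Hence there is a Lipschitz function $w$, vanishing for $t\le0$, such that for $t>0$
$$
\partial_xw=F-G,\qquad\partial_tw=g(G)-g(F)=-b\,\partial_xw,\qquad\text{where }b=\sigma(1-F-G).
$$
By (3), with a common constant $C$, we have $\partial_xb\le2C/t$ in distributions for a.e. $t$.

For $\varepsilon>0$, the Lipschitz function $u=(|w|-\varepsilon)_+$ vanishes for small $t$ and also satisfies $\partial_tu=-b\,\partial_xu$ a.e. Let $N(t)=\int u\,e^{-|x|}dx$. For a.e. $t>0$,
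$$
N'(t)=-\int b\,\partial_x\big(ue^{-|x|}\big)\,dx-\int b\operatorname{sign}(x)\,ue^{-|x|}\,dx\le\Big(\frac{2C}t+\|b\|_\infty\Big)N(t).
$$
Since $N$ vanishes near $t=0$, Gronwall's lemma gives $N=0$. As $\varepsilon$ was arbitrary, $w=0$, and so $F=G$. This completes the proof of the theorem. ∎

## 5. Complement: Kruzhkov's condition and arbitrary fluxes

This section is not needed for the theorem. It shows that the equivalence of (C2) and (C3) is just as short when entropy solutions are defined by Kruzhkov's inequalities, and that the flux can then be arbitrary. Results of this kind are known [5, 9]. The proof below again uses no scheme, BV chain rule or jump condition.

**Proposition.** *Let $g\in H^1(0,1)$ and $a=g'$, and let $\mu_t$ be a curve in $\mathcal P_2(\mathbb R)$. Then (5) holds with $X=X_t$ and $V=\dot X_t$ for a.e. $t$ if and only if*
$$
\partial_t\eta(F)+\partial_xq(F)\le0\qquad\text{in }\mathcal D'((0,\infty)\times\mathbb R)
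$$
*for every Lipschitz convex $\eta$ on $[0,1]$, where $q'=\eta'g'$.*

*Proof.* Normalize $\eta(0)=q(0)=0$. As in Lemma 3, formula (8) gives
$$
\frac d{dt}\int\eta(F_t)\,\varphi\,dx-\int q(F_t)\,\varphi'\,dx=-\langle\dot X_t-a,\ \eta'\,\varphi(X_t)\rangle.
$$
The derivatives $\eta'$ are exactly the bounded elements of $K$. By separability, the entropy inequalities therefore say that, for a.e. $t$,
$$
\langle\dot X_t-a,\ Y\varphi(X_t)\rangle\ge0\qquad\text{for all bounded }Y\in K\text{ and all }\varphi\ge0.\tag{10}
$$

Assume (5). For small $\varepsilon>0$, the function $(s,x)\mapsto x+\varepsilon Y(s)\varphi(x)$ is nondecreasing in each variable. Thus $X_t+\varepsilon Y\varphi(X_t)\in K$, and using it in (5) gives (10).

Assume (10). Letting $\varphi\uparrow1$, and using that bounded elements are dense in $K$, we get $\langle\dot X_t-a,Y\rangle\ge0$ for all $Y\in K$. Taking $Y=\pm1$ in (10) shows that $(X_t)_\#\big((\dot X_t-a)\,ds\big)=0$, so $\langle\dot X_t-a,X_t\rangle=0$. Subtracting gives (5). ∎
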